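\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\A{\mathbb A}
\def\C{\mathbb C}
\def\L{\mathbb L}
\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\BD}{\mathbb D}
\newcommand{\kk}{\Bbbk}
\newcommand{\KVar}{K_0(\mathrm{Var}/\kk)}
\newcommand{\Knum}{K^{\mathrm{num}}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
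\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\dv}{div}

\title[Intersections of three quadrics and L-equivalence]{Intersections of three quadrics, D- and L-equivalence,\\ and the Brauer class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X \subset \P^5$ be a smooth complete intersection of three quadrics over a field of characteristic not~$2$, and let $Y$ be the minimal resolution of the associated double plane.
Kuznetsov and Shinder proved that $([X]-[Y])\L = 0$ if the Brauer class on $Y$ vanishes, the double plane is smooth, and $X$ has a rational point lying on no line.
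We remove the last two hypotheses and prove the converse: vanishing of the Brauer class, D-equivalence, L-equivalence, and the relation $([X]-[Y])\L = 0$ are all equivalent.
We extend this criterion to every smooth intersection of three quadrics in $\P^{2g+1}$, $g \ge 2$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper $\kk$ is a field of characteristic different from~$2$.
We work in the Grothendieck ring $\KVar$, where the class of a variety is the sum of the classes of a closed subvariety and of its complement, and we put $\L = [\A^1]$.
Borisov~\cite{Bor} discovered that over $\C$ the class $\L$ is a zero divisor, and his example comes from two varieties with equivalent derived categories.
We determine how these two phenomena are related for even-dimensional intersections of three quadrics and their double planes.

\subsection{D- and L-equivalence}

Smooth projective varieties $X$ and $Y$ are {\sf D-equivalent} if their bounded derived categories $\BD(X)$ and $\BD(Y)$ are equivalent as $\kk$-linear triangulated categories.
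They are {\sf L-equivalent} if $([X]-[Y])\L^r = 0$ for some $r \ge 0$.

Kuznetsov and Shinder~\cite{KS} conjectured that for simply connected varieties the first relation implies the second.
Meinsma~\cite{Mei25} found hyperk\"ahler counterexamples.
On the other hand, nontrivial L-equivalences between D-equivalent K3 surfaces were constructed in~\cite{KS,HL,IMOU,KKM,SZ}.
Obstructions to L-equivalence of complex K3 surfaces come from Hodge theory~\cite{Efi,Mei24}.
In particular, the transcendental lattices of L-equivalent complex K3 surfaces have the same discriminant~\cite{Mei24}.

\subsection{K3 surfaces of degree 8}

Let $X \subset \P^{2g+1}$, $g \ge 2$, be a smooth complete intersection of three quadrics.
The singular quadrics through $X$ are parameterized by a plane curve of degree $2g+2$ with at worst nodes.
We denote by $\bar Y \to \P^2$ the determinant double cover, which is branched along this curve, and by $Y$ its minimal resolution.
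The even Clifford algebra of the generic quadric through $X$ defines a class $\alpha_Y \in \Br(\kk(Y))$.
If $\bar Y$ is smooth, this is the usual class in the subgroup $\Br(Y)$.

For $g = 2$ both $X$ and $Y$ are K3 surfaces.
The main result of~\cite[Theorem~1.9]{KS} gives the relation $([X]-[Y])\L = 0$ under three assumptions: $\alpha_Y = 0$, the surface $\bar Y$ is smooth, and $X$ has a $\kk$-point which lies on no line of $X$.
We show that the first assumption is necessary and that the other two can be dropped.

\begin{theorem}\label{theorem:k3}
Let $X \subset \P^5$ be a smooth complete intersection of three quadrics over $\kk$.
The following conditions are equivalent:
\begin{enumerate}
\item $\alpha_Y = 0$;
\item $X$ contains a curve of odd degree defined over $\kk$;
\item $X$ and $Y$ are \textup{D}-equivalent;
\item $X$ and $Y$ are \textup{L}-equivalent;
\item $([X]-[Y])\L = 0$.
\end{enumerate}
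\end{theorem}

Over $\C$ the relation between the first three conditions goes back to Mukai~\cite{Muk}, and $(4) \Rightarrow (1)$ can be deduced from the result of~\cite{Mei24} quoted above.
Over a nonclosed field $\alpha_Y$ may be nonzero while vanishing over the algebraic closure, so an arithmetic invariant is needed.

The factor $\L$ in $(5)$ cannot be omitted, as the complex examples of~\cite{KS} show.
There are also nontrivial examples with no rational points at all.

\begin{proposition}\label{proposition:example}
For every prime $p$ there is a smooth complete intersection $X \subset \P^5$ of three quadrics over $\Q_p$ such that $X(\Q_p) = \emptyset$, $[X] \ne [Y]$, and $([X]-[Y])\L = 0$.
\end{proposition}

\subsection{Higher dimensions}

For arbitrary $g \ge 2$ define a category $\cK_X$ by the semiorthogonal decomposition
\begin{equation}\label{eq:sod}
\BD(X) = \langle \cK_X, \cO_X(1), \dots, \cO_X(2g-4) \rangle,
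\end{equation}
and put
\begin{equation*}
\delta_X = [X] - [\P^{2g-2}] - ([Y] - [\P^2])\L^{g-2} \in \KVar.
\end{equation*}
For $g = 2$ we have $\cK_X = \BD(X)$ and $\delta_X = [X]-[Y]$.
So Theorem~\ref{theorem:k3} is the first case of our main result.

\begin{theorem}\label{theorem:main}
Let $X \subset \P^{2g+1}$, $g \ge 2$, be a smooth complete intersection of three quadrics over a field $\kk$ of characteristic not~$2$.
The following conditions are equivalent:
\begin{enumerate}
\item $\alpha_Y = 0$;
\item $X$ contains a subvariety of dimension $g-1$ and odd degree defined over $\kk$;
\item $\cK_X \cong \BD(Y)$;
\item $\delta_X \L^r = 0$ for some $r \ge 0$;
\item $\delta_X \L = 0$.
\end{enumerate}
If they hold and $X$ contains a line defined over $\kk$, then $\delta_X = 0$.
If $\kk$ is algebraically closed and $g \ge 3$, they are equivalent to $\delta_X = 0$.
\end{theorem}

As in~\cite{KS}, we do not treat characteristic~$2$.
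We also leave the following question open.
In characteristic zero a positive answer would make $X$ stably rational, by~\cite{LL}.

\begin{question}
Let $g \ge 3$ and $\alpha_Y = 0$. Is $\delta_X = 0$ even if $X$ has no line over $\kk$?
\end{question}

The proof in~\cite{KS} projects $X$ from a rational point.
In Section~\ref{section:systems} we cut the net of quadrics into pencils instead.
The Amer--Brumer theorem provides a rational point on the base locus of each pencil, even when $X$ has none, and we project from that point.
The calculation uses the hyperbolic reduction of~\cite[Sections~2.3 and~3.2]{KS}, carried out so as to allow arbitrary singularities.
For a smooth intersection of two quadrics over an algebraically closed field such a formula was obtained by Ji and Suzuki~\cite{JS26}.

In Section~\ref{section:invariants} we show that the discriminant of the intersection pairing on cycles defined over $\kk$ is, away from the characteristic, an invariant of L-equivalence.
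This is an arithmetic analog of Meinsma's invariant.
We then show that twisting by a Brauer class increases the discriminant of the Euler form of a surface.

In Section~\ref{section:intersections} we prove that $\alpha_Y = 0$ forces every quadric through $X$ to be the sum of a hyperbolic form and a binary form.
The key step is a computation in the Witt ring of a rational function field.
It is close in spirit to Kuznetsov's theorem on hyperbolic equivalence over projective spaces~\cite{Kuz21}; for pencils compare also~\cite[Theorem~4.13]{JS24}.
After describing $\cK_X$ in the presence of nodes, we prove Theorem~\ref{theorem:main} and Proposition~\ref{proposition:example}.

\section{Linear systems of quadrics in the Grothendieck ring}
\label{section:systems}

A variety is a separated scheme of finite type over a field, and its points need not be closed.
We put $[\P^{-1}] = 0$.
Quadratic forms are allowed to be degenerate.
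We write $\HH$ for the hyperbolic plane and $\disc$ for the signed discriminant, so that $\disc(\HH \perp \varphi) = \disc(\varphi)$.

\subsection{Preliminaries}

The following standard lemma lets us check relations fiber by fiber.

\begin{lemma}\label{lemma:fibers}
Let $M_i \to S$ be finitely many morphisms of varieties and let $n_i \in \Z$.
If $\sum n_i[(M_i)_s] = 0$ in $K_0(\mathrm{Var}/\kk(s))$ for each point $s \in S$, then $\sum n_i[M_i] = 0$ in $\KVar$.
\end{lemma}
\begin{proof}
We may assume that $S$ is integral.
The relation at the generic point involves finitely many varieties, closed embeddings and isomorphisms.
They spread out over a dense open subset of $S$, and Noetherian induction applies to its complement.
\end{proof}

For a quadratic form $\varphi$ in $n \ge 1$ variables put
\begin{equation*}
e(\varphi) = [\{\varphi = 0\}] - [\P^{n-2}], \qquad \{\varphi = 0\} \subset \P^{n-1}.
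\end{equation*}
The cone over $\{\varphi = 0\}$ has class $1 + [\{\varphi = 0\}]\L$.
The quadric $xy + \varphi = 0$ is the disjoint union of this cone, given by $x = 0$, and of $\A^n$.
Hence
\begin{equation}\label{eq:e}
e(\langle 0 \rangle \perp \varphi) = e(\HH \perp \varphi) = e(\varphi)\L.
\end{equation}

\begin{lemma}\label{lemma:reduction}
Let $\varphi \cong \HH^g \perp \beta$ with $\beta$ binary.
Let $U$ be a totally isotropic subspace of dimension $m \le g$, and let $\psi$ be the induced form on $U^\perp/U$.
Then $e(\psi) = e(\beta)\L^{g-m}$.
\end{lemma}
\begin{proof}
Put $r = \dim(U \cap \Ker\varphi) \le 2$.
Then $\varphi \cong \langle 0 \rangle^r \perp \HH^{m-r} \perp \psi$ and $\beta \cong \langle 0 \rangle^r \perp \beta'$ for some $\beta'$.
Witt cancellation gives $\psi \cong \HH^{g-m+r} \perp \beta'$.
If $r \le 1$ the claim follows from~\eqref{eq:e}.
If $r = 2$, then $e(\beta) = \L$, and $e(\psi) = \L^{g-m+1}$ by~\eqref{eq:e}, because $e(\HH) = 1$.
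\end{proof}

\subsection{Binary models}

Consider a linear system of quadrics
\begin{equation*}
q \colon W \hookrightarrow S^2V^\vee, \qquad \dim V = 2g+2, \qquad \dim W = m+1,
\end{equation*}
with base locus $X \subset \P(V)$.
In this section nothing is assumed about the dimension or the singularities of $X$.
A point $w \in \P(W)$ gives a form $q_w$ over $\kk(w)$, defined up to a scalar.
We denote its polar bilinear form by $b_w$ and its quadric by $Q_w$.

We call a morphism $Z \to \P(W)$ a {\sf binary model} of the system if for every point $w \in \P(W)$ there is a binary form $\beta_w$ over $\kk(w)$, possibly zero, such that
\begin{equation*}
q_w \cong \HH^g \perp \beta_w \qquad\text{and}\qquad Z_w \cong \{\beta_w = 0\} \subset \P^1_{\kk(w)}.
\end{equation*}
Then $e(\beta_w) = [Z_w] - 1$.
Binary models are preserved by field extensions and by restriction to linear subsystems.

\begin{proposition}\label{proposition:linear}
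Let $1 \le m \le g$ and let $Z$ be a binary model.
If $X$ contains a linear space of dimension $m-1$ defined over $\kk$, then
\begin{equation*}
[X] = [\P^{2g-m}] + ([Z] - [\P^m])\L^{g-m}.
\end{equation*}
\end{proposition}
\begin{proof}
Let $\P(U) \subset X$ with $\dim U = m$.
Put $T = \P(V/U)$ and $n = 2g-2m$.
Let $\cU \subset V \otimes \cO_T$ be the tautological subbundle of rank $m+1$ containing $U$.
The restriction of $q_w$ to a fiber $\cU_y$ vanishes on the hyperplane $U$.
So it is the product of an equation of $U$ and a linear form $\lambda_{w,y}$.
These linear forms define a morphism $W \otimes \cO_T \to \cU^\vee(1)$ between two vector bundles of rank $m+1$.
Consider
\begin{align*}
\bar Q &= \{(y,w) \in T \times \P(W) \mid \lambda_{w,y} = 0\},\\
X' &= \{(y,x) \in \P_T(\cU) \mid \lambda_{w,y}(x) = 0 \text{ for all } w\}.
\end{align*}
Their fibers over $y \in T$ are the projectivized kernels of a square matrix and of its transpose.
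Hence $[X'] = [\bar Q]$ by Lemma~\ref{lemma:fibers}.
We compute both classes in terms of
\begin{equation*}
R = \{(w,u) \in \P(W) \times \P(U) \mid u \in \Ker q_w\}.
\end{equation*}

The part of $X'$ over $\P(V) \setminus \P(U)$ is isomorphic to $X \setminus \P(U)$.
The fiber of $X'$ over $u \in \P(U)$ is the linear subspace of $T$ given by the equations $b_w(u,y) = 0$, $w \in W$.
If $R_u \cong \P^{c-1}$, exactly $m+1-c$ of these equations are independent.
So this fiber is $\P^{n+c}$, and its class is $[\P^n] + [R_u]\L^{n+1}$.
Therefore
\begin{equation*}
[X'] = [X] - [\P^{m-1}] + [\P^{m-1}][\P^n] + [R]\L^{n+1}.
\end{equation*}

The fiber of $\bar Q$ over $w \in \P(W)$ is the quadric of the form induced by $q_w$ on $U^\perp/U$.
If $R_w \cong \P^{r-1}$, then $\dim(U^\perp/U) = n+r+2$.
By Lemma~\ref{lemma:reduction} the class of this fiber is
$[\P^{n+r}] + ([Z_w]-1)\L^{g-m}$, and $[\P^{n+r}] = [\P^n] + [R_w]\L^{n+1}$.
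Therefore
\begin{equation*}
[\bar Q] = [\P^m][\P^n] + [R]\L^{n+1} + ([Z]-[\P^m])\L^{g-m}.
\end{equation*}
When we equate the two expressions, $[R]$ cancels.
The proposition follows because $[\P^{m-1}] + [\P^n]\L^m = [\P^{2g-m}]$.
\end{proof}

\subsection{Cutting a net into pencils}

The Amer--Brumer theorem~\cite[Theorem~17.14]{EKM} says that two quadratic forms $\varphi_0$, $\varphi_1$ on a vector space over a field $F$ have a common nontrivial zero if and only if $\varphi_0 + s\varphi_1$ has a nontrivial zero over $F(s)$.
It allows us to dispense with the linear space.

\begin{theorem}\label{theorem:net}
Let $g \ge 2$.
If a net of quadrics in $\P^{2g+1}$ with base locus $X$ has a binary model $Z$, then
\begin{equation*}
[X]\L = [\P^{2g-2}]\L + ([Z]-[\P^2])\L^{g-1}.
\end{equation*}
\end{theorem}
\begin{proof}
Fix a $\kk$-point $o \in \P(W)$.
The lines through $o$ are parameterized by $\P^1$.
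Each point $t \in \P^1$ gives a pencil of quadrics over $\kk(t)$, with base locus $X_t$ and with a binary model $Z_t$ obtained by restricting $Z$.
The generic member of this pencil is isotropic, so $X_t$ has a $\kk(t)$-point by the Amer--Brumer theorem.
Proposition~\ref{proposition:linear} with $m = 1$ gives, over $\kk(t)$,
\begin{equation*}
[X_t] = [\P^{2g-1}] + ([Z_t] - [\P^1])\L^{g-1}.
\end{equation*}
The total space of the family $X_t$ maps to $Q_o$, isomorphically over $Q_o \setminus X$ and with fiber $\P^1$ over $X$.
So its class is $[Q_o] + [X]\L$.
Likewise, the total space of the family $Z_t$ has class $[Z] + [Z_o]\L$.
By Lemma~\ref{lemma:fibers} and the equality $[\P^1]^2 = [\P^2] + \L$ we obtain
\begin{equation*}
[Q_o] + [X]\L = [\P^1][\P^{2g-1}] + ([Z] - [\P^2])\L^{g-1} + ([Z_o]-1)\L^g.
\end{equation*}
It remains to substitute $[Q_o] = [\P^{2g}] + ([Z_o]-1)\L^g$, which follows from~\eqref{eq:e}, and $[\P^1][\P^{2g-1}] = [\P^{2g}] + [\P^{2g-2}]\L$.
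\end{proof}

\section{Numerical invariants of L-equivalence}
\label{section:invariants}

In this section $\ell$ is a prime invertible in $\kk$, and $v_\ell$ is the $\ell$-adic valuation.
The main theorem uses only $\ell = 2$.

\subsection{The rank and the discriminant}

For a smooth projective variety $Z$ let $N(Z) = \bigoplus N^i(Z)$ be the ring of cycles defined over $\kk$ modulo numerical equivalence.
It is a free abelian group of finite rank with the nondegenerate pairing $\deg(x \cdot y)$.
We denote by $\rho(Z)$ its rank, and by $\nu(Z)$ the $\ell$-adic valuation of the determinant of the pairing.

\begin{proposition}\label{proposition:additive}
If $\kk$ is perfect, then $\rho$ and $\nu$ extend to additive maps $\KVar \to \Z$ which are invariant under multiplication by $\L$.
\end{proposition}
\begin{proof}
Consider Chow motives over $\kk$ with coefficients in $\Lambda = \Z_{(\ell)}$, and their Grothendieck group with respect to direct sums.
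There is an additive map from $\KVar$ to this group which sends a smooth projective variety to its motive and turns multiplication by $\L$ into the Tate twist.
In characteristic zero it is constructed in~\cite{GS}.
In characteristic $p$ one takes the motive with compact support and coefficients in $\Z[1/p]$, see~\cite[Chapter~5]{Kel}.
One then uses that geometric motives and Chow motives with these coefficients have the same Grothendieck group~\cite{Bon}.

For a Chow motive $M$ and a Tate motive $\Lambda(i)$ consider the composition pairing
\begin{equation*}
\Hom(\Lambda(i),M) \times \Hom(M,\Lambda(i)) \to \Lambda.
\end{equation*}
Dividing by its kernels, we get a nondegenerate pairing of free $\Lambda$-modules of the same finite rank.
This rank is zero for almost all $i$.
The sum over $i$ of the ranks, and the sum over $i$ of the valuations of the determinants, are additive in $M$ and invariant under Tate twists.
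For the motive of $Z$ the pairings are $\CH_i(Z)_\Lambda \times \CH^i(Z)_\Lambda \to \Lambda$, so the two sums are $\rho(Z)$ and $\nu(Z)$.
\end{proof}

Let $\cC$ be an admissible subcategory of the derived category of a smooth projective variety, possibly twisted by a Brauer class.
We write $\Knum(\cC)$ for the quotient of $K_0(\cC)$ by the kernel of the Euler form $\chi$.
We denote by $\rho(\cC)$ its rank and by $\nu(\cC)$ the valuation of the determinant of $\chi$.
Both numbers are additive in semiorthogonal decompositions, since $\chi$ is then block triangular.

We compute them by the following observation.
For $x \in N(Z)_\Q$ put $x^\vee = \sum (-1)^i x_i$, and let $u \in N(Z)_\Q$ have $u_0 = 1$.
For a full lattice $M \subset N(Z)_\Q$ let $c(M)$ be the determinant of a basis of $M$ with respect to a basis of $N(Z)$.
Multiplication by $u$ is unipotent.
So the determinant of the form $\deg(x^\vee \cdot y \cdot u)$ on $M$ has valuation
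\begin{equation}\label{eq:covolume}
\nu(Z) + 2v_\ell(c(M)).
\end{equation}
Up to sign, $c(M)$ is the product of the analogous determinants for the graded pieces $M^i \subset N^i(Z)_\Q$ of the filtration of $M$ by codimension.

\begin{lemma}\label{lemma:untwisted}
We have $\rho(\BD(Z)) = \rho(Z)$ and $\nu(\BD(Z)) \le \nu(Z)$.
\end{lemma}
\begin{proof}
By Riemann--Roch, the Chern character identifies $\Knum(\BD(Z))$ with a full lattice $M \subset N(Z)_\Q$, and $\chi$ with the above form for $u = \td(Z)$.
Structure sheaves of subvarieties show that $M^i \supset N^i(Z)$.
Hence $v_\ell(c(M)) \le 0$.
\end{proof}

\subsection{Twisted surfaces}

Let $Y$ be a smooth projective geometrically connected surface and let $\cA$ be an Azumaya algebra of degree $n$ on $Y$.
Let $\ind(\cA)$ be its index at the generic point.
For a coherent right $\cA$-module $\cF$ put
\begin{equation*}
\tau(\cF) = \tfrac1n \ch(\cF) \in N(Y)_\Q,
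\end{equation*}
where $\ch(\cF)$ is the Chern character of the underlying $\cO_Y$-module.

\begin{proposition}\label{proposition:twisted}
The map $\tau$ identifies $\Knum(\BD(Y,\cA))$ with a full lattice in $N(Y)_\Q$.
If $Y(\kk) \ne \emptyset$ and $H^1_{\mathrm{\acute et}}(Y_{\bar\kk},\Z/\ell) = 0$, then
\begin{equation*}
\nu(\BD(Y,\cA)) \ge \nu(Y) + 2v_\ell(\ind(\cA)).
\end{equation*}
\end{proposition}
\begin{proof}
For locally projective $\cA$-modules we have $\cE^\vee \otimes_{\cO} \cF \cong \cH om_{\cA}(\cE,\cF) \otimes_{\cO} \cA$.
Hence
\begin{equation*}
\chi(\cE,\cF) = \deg(\tau(\cE)^\vee \cdot \tau(\cF) \cdot u), \qquad u = n^2\td(Y)/\ch(\cA).
\end{equation*}
The image $M$ of $\tau$ spans $N(Y)_\Q$, as one sees from the modules induced from $\cO_Y$-modules.
Since $\chi$ is integral on $M$, it is a lattice.
This proves the first claim.
By~\eqref{eq:covolume} the second claim follows from the inclusions
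\begin{equation*}
M^0 \subset \ind(\cA) N^0(Y), \qquad M^1 \subset N^1(Y), \qquad M^2 \subset N^2(Y) \otimes \Z_{(\ell)}.
\end{equation*}

The rank of any $\cA$-module is divisible by $n\ind(\cA)$, which gives the first inclusion.
By localization, a class of rank zero is a combination of torsion modules.
The length of a torsion $\cA$-module $\cF$ over $\cO_Y$ at the generic point of a curve $C$ is divisible by $n$.
So $\dv(\cF) = \frac1n\sum_C \operatorname{length}_C(\cF)\, C$ is an integral divisor, and it represents $\tau_1(\cF)$.
This gives the second inclusion.

Since $Y$ has a $\kk$-point, the degree identifies $N^2(Y)$ with $\Z$.
It remains to show that $\tau_2(x) \in \Z_{(\ell)}$ if $x$ is a combination of torsion modules and $\dv(x)$ is numerically trivial.
For this we may assume that $\kk$ is algebraically closed.
Then $\Pic(Y)$ has no $\ell$-torsion, so the numerically trivial line bundles form a finite group of order prime to $\ell$.
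Multiplying $x$ by this order, we may assume that $\dv(x)$ is the divisor of a rational function $f$.

The field $\kk(Y)$ is $C_2$.
So for a central division algebra of degree $d$ over it, the equation $\Nrd(a) = ft^d$ in $d^2+1$ variables has a nontrivial solution, and necessarily $t \ne 0$.
It follows that $f = \Nrd(a)$ for some $a \in \cA_{\kk(Y)}$.
Put $\cA' = \cA \cap a\cA$ and
\begin{equation*}
y = [\cA/\cA'] - [a\cA/\cA'].
\end{equation*}
Then $\tau(y) = 0$, since $a\cA \cong \cA$.
Also $\dv(y) = \dv(x)$, since multiplication by $a$ has determinant $f^n$.
An Azumaya algebra over a discrete valuation ring has only one simple module.
So by localization the class $x - y$ is a combination of modules with finite support.
Their lengths are divisible by $n$, hence $\tau_2(x) = \tau_2(x-y) \in \Z$.
\end{proof}

The rational point can always be supplied by a field extension.

\begin{lemma}\label{lemma:extension}
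There is a perfect field $\kk' \supset \kk$ such that $Y(\kk') \ne \emptyset$ and the map $\Br(\kk(Y)) \to \Br(\kk'(Y))$ is injective on $\ell$-primary torsion.
\end{lemma}
\begin{proof}
Take the perfect closure of the function field of a second copy of $Y$.
The map $\Br(\kk(Y)) \to \Br(\kk(Y \times Y))$ is injective, because the diagonal gives a rational point on the smooth variety $Y_{\kk(Y)}$.
A purely inseparable extension kills no $\ell$-primary class.
\end{proof}

We note a consequence which applies, for instance, to all twisted K3 surfaces.

\begin{corollary}
Assume $H^1_{\mathrm{\acute et}}(Y_{\bar\kk},\Z/\ell) = 0$.
Let $X$ be a smooth projective surface with a Fourier--Mukai equivalence $\BD(X) \cong \BD(Y,\cA)$.
If $X$ and $Y$ are \textup{L}-equivalent, then the order of $\cA$ in $\Br(Y)$ is prime to $\ell$.
\end{corollary}
\begin{proof}
We may pass to the field of Lemma~\ref{lemma:extension}.
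There we have $\nu(Y) + 2v_\ell(\ind(\cA)) \le \nu(\BD(X)) \le \nu(X) = \nu(Y)$.
\end{proof}

\section{Complete intersections of three quadrics}
\label{section:intersections}

From now on $\dim V = 2g+2 \ge 6$, $\dim W = 3$, and the base locus $X$ of the net $q$ is a smooth complete intersection.

\subsection{The determinant double cover}

Let $D \subset \P(W)$ be the zero scheme of $\disc(q) = (-1)^{g+1}\det(q)$.
Let $\pi \colon \bar Y \to \P(W)$ be the double cover $z^2 = \disc(q)$.
By the Jacobian criterion, $X$ does not meet the vertex $\P(\Ker q_w)$ of any quadric of the net~\cite[Lemma~3.1]{KS}.
The next lemma is classical, cf.~\cite{Bea77}.

\begin{lemma}\label{lemma:nodes}
The corank $c$ of $q_w$ at a geometric point $w$ is at most $2$.
If $c = 1$, then $D$ is a smooth curve at $w$.
If $c = 2$, then $D$ has an ordinary node at $w$, and the net cuts out a pencil without base points on the line $\P(\Ker q_w)$.
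\end{lemma}
\begin{proof}
On the vertex $\P^{c-1}$ the net is spanned by two forms, and they have no common zero.
So $c \le 2$.
Over the local ring at $w$ we can write $q = q' \perp \beta$, where $q'$ is nondegenerate and $\beta$ is a form in $c$ variables vanishing at $w$.
The linear part of $\beta$ is the restriction of the net to $\Ker q_w$.
For $c = 1$ it is nonzero.
For $c = 2$ it is a pencil of binary forms without base points, so its discriminant has two distinct roots.
\end{proof}

Thus $D$ is a reduced curve, and $\bar Y$ has ordinary double points over the nodes of $D$.
Blowing them up gives the minimal resolution $\sigma \colon Y \to \bar Y$, whose exceptional divisor we denote by $E$.
The surface $Y$ is smooth and geometrically connected, and its formation commutes with field extensions.
Moreover,
\begin{equation}\label{eq:h1}
H^1_{\mathrm{\acute et}}(Y_{\bar\kk},\Z/2) = 0.
\end{equation}
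Indeed, over $\bar\kk$ there is an exact sequence $0 \to \Z/2 \to \pi_*\Z/2 \to j_!\Z/2 \to 0$, where $j$ is the inclusion of $\P^2 \setminus D$.
This complement is a smooth affine surface, so its $H^1_c$ vanishes.
Hence $H^1(\bar Y_{\bar\kk},\Z/2) = 0$, and~\eqref{eq:h1} follows because the geometric fibers of $\sigma$ are points and projective lines.

\subsection{The Brauer class and cycles of odd degree}

In general a quadratic form with split even Clifford algebra may well be anisotropic.
Forms which depend linearly on a parameter behave better.
We write $C(\varphi) = C_0(\varphi) \oplus C_1(\varphi)$ for the Clifford algebra.

\begin{proposition}\label{proposition:witt}
Let $\varphi_0$, $\varphi_1$ be quadratic forms in $2g+2$ variables over a field $F \supset \kk$, and put $\varphi = \varphi_0 + s\varphi_1$.
Assume that $\varphi_1$ is nondegenerate and that $d = \disc(\varphi) \in F[s]$ is squarefree.
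If $C_0(\varphi)$ is split over its center $F(s)(\sqrt d)$, then $\varphi$ has Witt index at least $g$ over $F(s)$.
\end{proposition}
\begin{proof}
Put $K = F(s)$.
Over $K(\sqrt d)$ the algebra $C(\varphi)$ becomes Brauer equivalent to $C_0(\varphi)$, so it splits.
Hence its class in $\Br(K)$ is that of a quaternion algebra $(d,\lambda)$ with $\lambda \in K^\times$.
The binary form $\beta = \langle \lambda, -\lambda d \rangle$ has the same discriminant and the same Clifford invariant as $\varphi$.
By Merkurjev's theorem~\cite[Theorem~44.1]{EKM}, the Witt class $\psi = \varphi - \beta$ lies in $I^3(K)$, the cube of the fundamental ideal.

At any closed point of $\P^1_F$, both the first and the second residue map take $I^3$ to $I^2$.
Furthermore, a form of dimension at most $3$ whose class lies in $I^2$ is hyperbolic.

At a closed point of $\A^1_F$ the second residue of $\varphi$ has dimension at most $1$, because $d$ is squarefree.
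That of $\beta$ has dimension at most $2$.
So the second residue of $\psi$ vanishes.
By Milnor's exact sequence~\cite[Theorem~IX.3.1]{Lam}, $\psi$ comes from a Witt class $\psi_0$ over $F$.

The class $\psi_0$ is the first residue of $\psi$ at infinity.
There the first residue of $\varphi = s(\varphi_1 + s^{-1}\varphi_0)$ is zero.
So $\psi_0 \in I^2(F)$ is represented by a form of dimension at most $2$, and $\psi_0 = 0$.
Thus $\varphi \cong \HH^g \perp \beta$.
\end{proof}

We also need a known extension of Springer's theorem, see~\cite[\S72]{EKM} or~\cite{Ohm}.

\begin{lemma}\label{lemma:springer}
Let $\varphi$ be a nondegenerate form over a field $F \supset \kk$.
If the quadric $\{\varphi = 0\}$ carries a cycle of dimension $g-1$ and odd degree, then $\varphi$ has Witt index at least $g$.
\end{lemma}
\begin{proof}
Suppose $\varphi = \HH^i \perp \varphi'$ with $\varphi'$ anisotropic and $i \le g-1$.
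Over $F(t_1,\dots,t_i)$ the form $\langle t_1,\dots,t_i \rangle \perp \varphi'$ is an anisotropic subform of $\varphi$ of codimension $i$.
Intersect the cycle with $g-1$ hyperplanes, $i$ of which define this subform.
We get a zero-cycle of odd degree on an anisotropic quadric, contrary to Springer's theorem.
\end{proof}

The next proposition replaces~\cite[Lemma~3.8]{KS}.
For zero-cycles, an analog of the equivalence of (b) and (c) is due to Colliot-Th\'el\`ene and Levine~\cite{CL}.

\begin{proposition}\label{proposition:criterion}
The following conditions are equivalent:
\begin{enumerate}
\item[(a)] $\alpha_Y = 0$;
\item[(b)] the generic quadric of the net has Witt index at least $g$;
\item[(c)] $X$ carries a cycle of dimension $g-1$ and odd degree;
\item[(d)] $Y \to \P(W)$ is a binary model of the net.
\end{enumerate}
\end{proposition}
\begin{proof}
(a)$\Rightarrow$(b).
The Witt index does not change under purely transcendental extensions, so we may assume that $\kk$ is infinite.
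Choose a basis $q_0,q_1,q_2$ of the net with $q_1$ nondegenerate.
Since $D$ is reduced, Proposition~\ref{proposition:witt} applies with $F = \kk(y)$, $\varphi_0 = q_0 + yq_2$ and $\varphi_1 = q_1$.

(b)$\Rightarrow$(c).
Let $H$ and $h$ be the hyperplane classes of $\P(V)$ and $\P(W)$.
Let $Q \subset \P(V) \times \P(W)$ be the total space of the net, a divisor of class $2H+h$.
Consider the homomorphism
\begin{equation*}
\CH_{g+1}(Q) \to \Z, \qquad \gamma \mapsto \deg(\gamma \cdot h^2 \cdot H^{g-1}).
\end{equation*}
It takes the value $1$ on the closure of a $\P^{g-1}$ lying in the generic quadric.

The complement of $X \times \P(W)$ in $Q$ is a $\P^1$-bundle over $\P(V) \setminus X$ with relative hyperplane class $h$.
So $\CH_{g+1}(Q)$ is generated by monomials in $H$ and $h$, and by cycles $\zeta \times \P^j$ with $0 \le j \le 2$ and $\zeta \in \CH_{g+1-j}(X)$.
The value on a monomial is even, because $(2H+h)h^2 = 2Hh^2$.
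The value on $\zeta \times \P^j$ is zero for $j < 2$ and is $\deg\zeta$ for $j = 2$.
Hence some $\zeta \in \CH_{g-1}(X)$ has odd degree.

(c)$\Rightarrow$(d).
Let $w \in \P(W)$ be any point and let $q'_w$ be the nondegenerate part of $q_w$.
As $X_{\kk(w)}$ misses the vertex of $Q_w$, projection from the vertex is a morphism $X_{\kk(w)} \to \{q'_w = 0\}$, and it preserves degrees of cycles.
By Lemma~\ref{lemma:springer} we get $q_w \cong \HH^g \perp \beta_w$.
If $\beta_w \ne 0$, then
\begin{equation*}
Y_w = \bar Y_w \cong \Spec \kk(w)[z]/(z^2 - \disc\beta_w) \cong \{\beta_w = 0\}.
\end{equation*}
If $\beta_w = 0$, then $w$ is a node and $\disc(q'_w)$ is a square.
By the proof of Lemma~\ref{lemma:nodes}, the exceptional conic $Y_w$ is then the determinant double cover of the pencil cut out on $\P(\Ker q_w)$.
This double cover is isomorphic to the total space of the pencil.
Since the pencil has no base points, the total space is the line $\P(\Ker q_w)$.
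So $Y_w \cong \P^1_{\kk(w)}$, as required.

(d)$\Rightarrow$(a).
At the generic point, $C_0(\HH^g \perp \beta)$ is a matrix algebra over the field $C_0(\beta)$.
\end{proof}

\begin{remark}
The proof of (a)$\Rightarrow$(b)$\Rightarrow$(c) works for a linear system of any dimension $m \ge 1$ with reduced discriminant.
If $m \ge 3$ and the base locus is a smooth complete intersection, then $g-1$ is more than half of its dimension $2g-m$.
By the Lefschetz theorem all cycles of dimension $g-1$ then have even degree.
So for such intersections of four or more quadrics the Brauer class never vanishes.
\end{remark}

\subsection{The Clifford category}

Let $\cB$ be the sheaf of even Clifford algebras of the net.
It is locally free on $\P(W)$ and its center is $\pi_*\cO_{\bar Y}$, so we can regard it as a sheaf on $\bar Y$.
By~\cite[Theorem~5.5]{Kuz08} (see~\cite[Section~2]{ABB} for general base fields) there is an equivalence
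\begin{equation*}
\cK_X \cong \BD(\bar Y,\cB).
\end{equation*}
Away from the nodes $\cB$ is an Azumaya algebra~\cite[Proposition~3.13]{Kuz08}, and its generic class is $\alpha_Y$.

At a node $w$, the quotient of the fiber of $\cB$ by its radical is $C_0(q'_w)$, where $q'_w$ is the nondegenerate part of $q_w$.
We call the node {\sf split} if $\disc(q'_w)$ is a square in $\kk(w)$.
There are two simple $\cB$-modules supported at a split node, and one at a nonsplit node.

\begin{lemma}\label{lemma:split}
Assume that all nodes are split.
Then $\cB|_{Y \setminus E}$ extends to an Azumaya algebra $\cA$ on $Y$ with $\sigma_*\cA = \cB$, and $R\sigma_* \colon \BD(Y,\cA) \to \BD(\bar Y,\cB)$ is an equivalence.
\end{lemma}
\begin{proof}
Pass to the strict henselization of $\P(W)$ at a node.
There $q \cong \HH^g \perp \beta$, where $\beta$ is a binary form vanishing at the closed point.
The corresponding local ring of $\bar Y$ is the ordinary double point $R = C_0(\beta)$.
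The $R$-module $I = C_1(\beta)$ is reflexive of rank one and needs two generators, so it is the nontrivial element of the class group of $R$.

Write $C(\HH^g) = \End(S^+ \oplus S^-)$ with $S^\pm$ free of rank $a = 2^{g-1}$.
Then $\cB$ is the algebra of even endomorphisms of the graded right $C(\beta)$-module $(S^+ \oplus S^-) \otimes C(\beta)$.
The even and odd parts of this module are the projective covers of the two simple left $\cB$-modules.
Let $P$ be one of them, so that $P \cong R^a \oplus I^a$.
The map $\cB \to \End_R(P)$ is an isomorphism, since both sides are reflexive and it is an isomorphism away from the node.

Now we use the McKay correspondence for an ordinary double point, see~\cite{KV} and~\cite[Section~3]{VdB}.
The quotient $\cI$ of $\sigma^*I$ by its torsion is a line bundle of degree $1$ on the exceptional curve, and $\cO \oplus \cI$ is a tilting generator with endomorphism algebra $\End_R(R \oplus I)$.
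Thus $\tilde P = \sigma^*P/\mathrm{torsion}$ is a tilting generator with $\End(\tilde P) = \cB$.
The Azumaya algebra $\cE nd(\tilde P)$ extends $\cB$ across the exceptional curve.

As a subsheaf of the generic fiber of $\cB$, this extension depends only on the isomorphism class of $P$, that is, on the choice of one of the two simple modules.
The node is split, so this choice is Galois invariant.
Therefore the extensions descend, and they glue with $\cB|_{Y \setminus E}$ to an Azumaya algebra $\cA$ on $Y$.
The functor $R\sigma_*$ and its left adjoint commute with \'etale base change on $\bar Y$.
They are mutually inverse \'etale locally by the tilting property, hence globally.
\end{proof}

\begin{lemma}\label{lemma:nonsplit}
If some node is not split, then $\rho(\cK_X) < \rho(Y)$.
\end{lemma}
\begin{proof}
Let $n$ be the number of nodes, counted as closed points, and let $n' < n$ be the number of split ones.
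Choose a finite Galois extension $\kk'/\kk$ with group $G$ over which all nodes are split.
Taking the rank and the first Chern class on $Y \setminus E$ gives a $G$-equivariant map
\begin{equation*}
\Knum(\BD(\bar Y_{\kk'},\cB))_\Q \longrightarrow \Q \oplus \bigl(N^1(Y_{\kk'})_\Q / \langle \text{components of } E_{\kk'} \rangle\bigr).
\end{equation*}
By Lemma~\ref{lemma:split} and the first part of Proposition~\ref{proposition:twisted}, this map is well defined and surjective, and its kernel is spanned by modules supported at the nodes.

Now take $G$-invariants.
Pullback and pushforward along $\kk'/\kk$ identify the invariants of the source with $\Knum(\cK_X)_\Q$.
They identify the invariants of the kernel with the span $S$ of the simple $\cB$-modules at the nodes over $\kk$.
The invariants of the target have dimension $\rho(Y) - 1 - n$.

For a node $w \in \P(W)$ the class of $\cB \otimes_{\cO_{\P(W)}} \kk(w)$ is a positive combination of the simple modules at $w$.
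All these classes are proportional, since the classes of closed points in $K_0(\P^2)$ are.
Hence $\dim S \le 1 + n'$, and $\rho(\cK_X) \le \rho(Y) - n + n'$.
\end{proof}

\subsection{Proof of Theorem~\textup{\ref{theorem:main}}}

Conditions $(1)$ and $(2)$ are equivalent by Proposition~\ref{proposition:criterion}.
Assume that they hold.
Then $Y$ is a binary model of the net, so Theorem~\ref{theorem:net} gives $(5)$, and hence $(4)$.
Moreover, at every node $q'_w \cong \HH^g$, so all nodes are split.
The algebra $\cA$ of Lemma~\ref{lemma:split} is split at the generic point of the smooth surface $Y$, so its class in $\Br(Y)$ is zero.
Thus $\cK_X \cong \BD(Y,\cA) \cong \BD(Y)$, which is $(3)$.

Conversely, assume $(3)$ or $(4)$, and take $\ell = 2$.
Both conditions are preserved by field extensions.
For $(3)$ this holds because the embedding $\BD(Y) \to \BD(X)$ is a Fourier--Mukai functor~\cite{Orl}, so that the decomposition~\eqref{eq:sod} and its first component are compatible with base change~\cite{Kuz11}.
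The class $\alpha_Y$ is $2$-torsion.
So by Lemma~\ref{lemma:extension} we may assume that $\kk$ is perfect and $Y(\kk) \ne \emptyset$.
We claim that
\begin{equation}\label{eq:bounds}
\rho(\cK_X) = \rho(Y), \qquad \nu(\cK_X) \le \nu(Y).
\end{equation}
Under $(3)$ this is Lemma~\ref{lemma:untwisted} for $Y$.
Under $(4)$, Proposition~\ref{proposition:additive} gives $\rho(X) = \rho(Y) + 2g-4$ and $\nu(X) = \nu(Y)$.
By~\eqref{eq:sod} and Lemma~\ref{lemma:untwisted} we have $\rho(\cK_X) = \rho(X) - (2g-4)$ and $\nu(\cK_X) = \nu(\BD(X)) \le \nu(X)$, so~\eqref{eq:bounds} follows again.

By Lemma~\ref{lemma:nonsplit} and the equality in~\eqref{eq:bounds}, all nodes are split.
So $\cK_X \cong \BD(Y,\cA)$ by Lemma~\ref{lemma:split}.
Proposition~\ref{proposition:twisted} applies by~\eqref{eq:h1}, and gives
\begin{equation*}
\nu(Y) + 2v_2(\ind(\cA)) \le \nu(\cK_X) \le \nu(Y).
\end{equation*}
Thus the $2$-torsion class $\alpha_Y$ has odd index, so it is zero.
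This proves the equivalence of the five conditions.

If they hold and $X$ contains a line over $\kk$, then Proposition~\ref{proposition:linear} with $m = 2$ gives $\delta_X = 0$.
Finally, the lines on $X$ through a given point are parameterized by an intersection of three quadrics in $\P^{2g-3}$.
It has a $\kk$-point if $\kk$ is algebraically closed and $g \ge 3$.
\qed

\subsection{Proof of Proposition~\textup{\ref{proposition:example}}}

Let $\kk = \Q_p$.
We first construct a singular net without rational base points whose base locus contains a curve of degree $9$, and then we deform it.

Take an elliptic curve $J$ over $\kk$ with a rational point of order $3$.
By Tate duality it has a torsor $\Gamma$ of period $3$, and the index of $\Gamma$ is also $3$ by~\cite{Lic}.
So $\Gamma(\kk) = \emptyset$ and $\Gamma$ has a line bundle $A$ of degree $3$.
Let $K/\kk$ be a quadratic extension.
The corresponding twist of $J$ has $\kk$-points of infinite order, and $\Pic^0(\Gamma_K)$ contains $3J(K)$.
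So there is $\xi \in \Pic^0(\Gamma_K)$ of infinite order whose conjugate is $\xi^{-1}$.
Put $A_\pm = A \otimes \xi^{\pm1}$ and let $\cE$ be the pushforward of $A_+$ to $\Gamma$, so that $\cE_K = A_+ \oplus A_-$.
Put
\begin{equation*}
V = H^0(\Gamma,\cE)^\vee, \qquad W = \Ker\bigl(S^2V^\vee \to H^0(\Gamma,S^2\cE)\bigr).
\end{equation*}

We have $V_K = V_+ \oplus V_-$, and $A_\pm$ embeds $\Gamma_K$ as a cubic in $\P(V_\pm)$.
The bundle $A_- \otimes A_+^{-1}$ has no cohomology.
So on $\P(V_+)$ there is a resolution $0 \to \cO(-1)^3 \to V_-^\vee \otimes \cO \to A_- \to 0$, see~\cite[Proposition~3.1]{Bea00}.
A plane cubic lies on no conic, so $W_K$ is spanned by the three bilinear forms on $V_+ \times V_-$ given by this resolution.
Their zero locus in $\P(V_+) \times \P(V_-)$ is $\Gamma_K$.
A nonzero vector of $V$ has two conjugate nonzero components in $V_\pm$.
So a $\kk$-point of the base locus of $W$ would give a $\kk$-point of $\Gamma$, and there is none.

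The rank two bundle $\cE^\vee \otimes A^3$ is globally generated, so a general section gives a surjection $\cE \to A^3$.
It embeds $\Gamma$ into the scroll in $\P(V)$ joining the two cubics, as a curve of degree $9$.
Over $K$ the kernel of $S^2\cE \to A^6$ is $\cE_K \otimes A^{-1} = \xi \oplus \xi^{-1}$, which has no sections.
Hence $W$ is the space of all quadrics through this curve.

Let $\cH$ be the Hilbert scheme of smooth curves of genus $1$ and degree $9$ in $\P^5$.
Such curves are nonspecial, so $\cH$ is smooth and geometrically irreducible.
Consider the lattice $\Pi = \Z H \oplus \Z C$ with $H^2 = 8$, $H \cdot C = 9$ and $C^2 = 0$.
Its quadratic form $(aH+bC)^2 = 2a(4a+9b)$ represents neither $2$ nor $-2$, and the degree of every isotropic class is divisible by $9$.
By the surjectivity of the period map and~\cite{SD}, there is a smooth complex intersection of three quadrics in $\P^5$ with Picard lattice $\Pi$ and hyperplane class $H$, on which $C$ is the class of a curve from $\cH$.
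This surface has no effective divisors of negative square, and $(2H-C)^2 = -4$.
So the curve lies on exactly a net of quadrics.
Consequently, every curve in $\cH$ outside a countable union of proper closed subsets lies on exactly a net, whose base locus is a smooth surface with geometric Picard lattice $\Pi$.

Near $\Gamma$ the net depends algebraically on the curve.
Since $\P^5(\kk)$ is compact, the absence of base points over $\kk$ is a $p$-adically open condition on a net.
Apply the Baire theorem to a neighborhood of $\Gamma$ in the $p$-adic manifold $\cH(\kk)$.
We find a smooth $X$ over $\kk$ with $X(\kk) = \emptyset$ and $\Pic(X_{\bar\kk}) = \Pi$, containing a curve of degree $9$ defined over $\kk$.

By Theorem~\ref{theorem:k3} we have $([X]-[Y])\L = 0$.
The surface $Y$ has a divisor of square $2$, while $X_{\bar\kk}$ has none.
So the two K3 surfaces are not birational over $\bar\kk$, and $[X] \ne [Y]$ by~\cite[Proposition~2.2]{KS}.
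\qed

\end{document}
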